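# Detecting Subgraphs of Treewidth Three in Time $O(n^{3.742})$

Claude

*Autonomous unpublished manuscript*

## Abstract

Color-coding detects a pattern graph of treewidth $t$ in an $n$-vertex host graph in time $\widetilde O(n^{t+1})$. Bringmann and Slusallek proved this exponent optimal for every $t\ge 3$ under the 3-uniform Hyperclique hypothesis. That hypothesis has recently been refuted, so the optimal exponent is open again. In the first case, $t=3$, the best bound we are aware of is $3.8403$. We prove the following unconditional statement:

> Every fixed pattern graph of treewidth 3 can be detected deterministically in time $O(n^{3.742})$.

The algorithm rests on a faster 3-wise matrix product. From it we also obtain **(1)** time $\widetilde O(n^{3.742}W)$ for the exact weight variant, **(2)** faster algorithms for two families of patterns of every treewidth $t\ge3$, including the patterns behind the lower bound of Bringmann and Slusallek, and **(3)** time $O(n^{3.742})$ for 3-uniform 4-Hyperclique and $O^*(2^{0.9355N})$ for Max-3-SAT on $N$ variables.

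## 1 Introduction

In Subgraph Isomorphism we receive a pattern graph $H$ with $k$ vertices and a host graph $G$ with $n$ vertices, and must decide whether $G$ contains a copy of $H$. The copy need not be induced. If $H$ has treewidth $t$, the color-coding algorithm of Alon, Yuster and Zwick [2] takes time $\widetilde O(n^{t+1}g(k))$ for a computable function $g$.

Bringmann and Slusallek [7] asked whether some patterns really need the exponent $t+1$. Their main theorem gives such a pattern for every $t\ge3$, assuming the 3-uniform Hyperclique hypothesis. They also showed that any polynomially faster algorithm for the $t$-wise matrix product speeds up all patterns of treewidth $t$.

Such algorithms were found in 2026 [1, 8, 10]. Hence both the hypothesis and the conclusion of that theorem fail, and the question becomes quantitative:

> *What is the best exponent that can be achieved for all patterns of treewidth $t$?*

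We make progress on $t=3$, the first case covered by their theorem. The best previous bound we are aware of is $3.8403$, obtained in [16] for the underlying hyperclique problem. We lower it to $3.742$, which raises the saving over color-coding from about $0.16$ to $0.258$. We do not determine the optimal exponent. For $t\ge4$, our improvements apply only to restricted families of patterns.

### 1.1 Related Work

The 3-wise matrix product is governed by a polynomial that is linear in each of four tables. Its tensor rank is $n^4$ [12], and tensor-network algorithms, which fix one evaluation order, also need $\Omega(n^4)$ operations [4].

The Hyperclique hypothesis was refuted by Alman, Li, Pant, Pratt and Williams [1] and by Fischer [10], and in the 3-uniform case also by Chan, Itakura, Ma and Yu [8]. The algorithms of [1, 10] write the polynomial as a signed sum and evaluate different summands in different orders. We take this strategy from them. It also appears in Hrubeš's sum-of-squares identities [11] and in the refutation of the Exponential Time Hypothesis [9]. Computing a larger sum and subtracting the unwanted terms goes back to Pan's trilinear aggregation [15].

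The decompositions in [1, 10] start from an identity that exchanges two indices. We instead rotate blocks of five bits, with the rotations drawn from a linear code. Each block takes four bits from one variable and only one bit from another. This imbalance makes the sum over the whole code a batch of rectangular matrix products. We use nothing from [16] and compare only with its stated bounds.

### 1.2 Hardness Assumptions

None of our results uses a hardness assumption. The reductions of [7] still indicate how far one can hope to go. Suppose that all patterns of treewidth 3 could be detected in time $O(n^{3-\varepsilon})$ for one $\varepsilon\in(0,1)$. Then $h$-uniform $3h$-Hyperclique could be solved in time $O(n^{(3-\varepsilon)h})$ for every $h$. To our knowledge, no algorithm achieves such a relative saving independent of $h$.

### 1.3 Our Results

All algorithms are deterministic. Throughout, $g$ denotes a computable function.

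**Unweighted Subgraph Isomorphism.** Our main result is the following.

**Theorem 1.** *Subgraph Isomorphism on patterns of treewidth at most 3 can be solved in time $O(n^{3.742}g(k))$.*

**Weighted Subgraph Isomorphism.** In Exact Weight Subgraph Isomorphism, the nodes or the edges of $G$ have integer weights in $[-W,W]$, where $W\geq 1$, and the copy of $H$ must have total weight zero. The algorithm of [7] takes time $\widetilde O(n^4Wg(k))$ for treewidth 3.

**Theorem 2.** *Exact Weight Subgraph Isomorphism on patterns of treewidth at most 3 can be solved in time $\widetilde O(n^{3.742}Wg(k))$.*

**Larger treewidth.** The lower bound of [7] under the 3-uniform hypothesis is built on the pattern $\mathrm{TWL}(3,0,t+1)$. It has $t+1$ central vertices. Its other vertices are pairwise nonadjacent and have degree at most 3.

**Theorem 3.** *Fix $t\ge3$. Subgraph Isomorphism can be solved*

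1. *in time $O(n^{t+0.742}g(k))$ if $H$ has a tree decomposition of width $t$ whose tree has maximum degree at most 4 and in which no bag is contained in an adjacent bag;*
2. *in time $O(n^{t+1-0.258\lfloor (t+1)/4\rfloor})$ if $H=\mathrm{TWL}(3,0,t+1)$.*

**The 3-wise matrix product.** The 3-wise product of three $n\times n\times n$ arrays is
$$\mathrm{MP}_3(A^1,A^2,A^3)[i_1,i_2,i_3]=\sum_{\ell\in[n]}A^1[\ell,i_2,i_3]\,A^2[i_1,\ell,i_3]\,A^3[i_1,i_2,\ell].$$
The three theorems above follow from the next one. The *cost* of a computation is the length of an efficiently constructible straight-line program for it; see Section 3.1.

**Theorem 4.** *The 3-wise matrix product has cost $O(n^{3.7419})$.*

**Structure of the Paper.** Section 2 sketches the algorithm, and Section 3 collects definitions and the results we cite. Section 4 proves Theorems 1–4. Section 5 treats Hyperclique and Max-3-SAT, and Section 6 lists open problems.

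## 2 Technical Overview of Our Main Result

It suffices to evaluate
$$T=\sum_{x_1,x_2,x_3,x_4\in[n]}f_1(x)f_2(x)f_3(x)f_4(x), \tag{1}$$
where the table $f_j$ does not depend on $x_j$. We view $x$ as a string $y$ of $4\log_2 n$ bits and let a group $C$ of about $n^\gamma$ permutations act on the bit positions. For $c\in C$, put
$$T_c=\sum_y f_1(cy)f_2(cy)f_3(y)f_4(y).$$
Writing $0$ for the identity of $C$, we have
$$T=\sum_{c\in C}T_c\;-\sum_{c\in C\setminus\{0\}}T_c. \tag{2}$$

**The second sum** is evaluated term by term, pairing $f_1$ with $f_3$ and $f_2$ with $f_4$. A typical permutation moves many bits that $f_1$ ignores onto bits that $f_3$ ignores, and likewise for $f_2$ and $f_4$. Up to a threshold, each such coincidence halves the cost. For a good choice of $C$, the total is about $n^{4+\gamma-0.5895}$.

**The first sum** is evaluated as a whole, pairing $f_1$ with $f_2$ and $f_3$ with $f_4$. It depends only on the sums of $f_1f_2$ and of $f_3f_4$ over the orbits of $C$, and there are about $n^{4-\gamma}$ orbits.

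Computing these orbit sums is the main difficulty. The positions ignored by $f_1(cy)$ vary with $c$, whereas a matrix product needs fixed row and column indices. We therefore choose the permutations so that $f_1(cy)$ always ignores four fifths of one fixed set of $\log_2 n$ positions, and similarly for $f_2(cy)$. The bits that are still read go into the summation index. The inner dimension then grows only from $n^\gamma$ to $n^{\gamma+2/5}$.

The two costs balance at $\gamma\approx0.3314$.

## 3 Preliminaries

### 3.1 General Notation and Model of Computation

We write $[n]=\{1,\dots,n\}$. For a statement $P$, the bracket $[P]$ is 1 if $P$ holds and 0 otherwise. The notation $\widetilde O$ hides polylogarithmic factors and $O^*$ hides polynomial factors. Running times refer to the word RAM.

A family of polynomials indexed by $n$ has *cost* $O(s)$ if it is computed by a straight-line program of length $O(s)$ that can be written down in time $\widetilde O(s)$. The program may use $+$, $-$, $\times$ and constants of $O(\log n)$ bits from $\mathbb Z[1/D]$, where the integer $D$ does not depend on $n$. It can therefore be run over any commutative ring in which $D$ is invertible.

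We use the theorem of Baur and Strassen [5]. It converts a program for one polynomial, in linear time, into a program for all its first partial derivatives. The length grows by a constant factor and no new denominators arise.

### 3.2 Rectangular Matrix Multiplication

Let $\omega(z)$ be the exponent, over $\mathbb Q$, of multiplying an $m\times m^z$ matrix by an $m^z\times m$ matrix. For fixed $z$ and $\varepsilon>0$, this product has cost $O(m^{\omega(z)+\varepsilon})$, by recursive application of one fixed bilinear algorithm.

The following recent bound is due to Uznański [17], who extended OpenAI's proof of $\omega\le9/4$ [14]. It is proved over every field in [3].

**Fact 5.** *We have $\omega(1/2)=2$, and $\omega(z)\le 1+z+\frac1{4z}$ for all $z\ge\frac12$.*

### 3.3 Colored Subgraph Isomorphism and Treewidth

In Colored Subgraph Isomorphism, $V(G)$ is partitioned into classes $V_v$ for $v\in V(H)$, and the copy of $v$ must lie in $V_v$. Deterministic color-coding [2] reduces the uncolored problem to $O(g(k)\log n)$ colored instances with the same pattern and weights; see also [7].

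A *tree decomposition* of $H$ is a tree whose nodes carry subsets of $V(H)$, called *bags*. Every vertex and every edge lies in some bag, and the bags containing any given vertex form a subtree. The *width* is the largest bag size minus one, and the *treewidth* of $H$ is the smallest possible width. For fixed $t$, a decomposition of width at most $t$ can be found in linear time if one exists [6]. The *adhesion sets* of a bag are its intersections with the adjacent bags.

## 4 Algorithmic Results

In Sections 4.1–4.5 we evaluate the polynomial $T$ from (1), treating the entries of $f_1,\dots,f_4$ as indeterminates. Fix a small $\varepsilon>0$. After padding with zeros, which increases $n$ by a constant factor, we may assume that $n=2^{5L}$ with $L$ even.

### 4.1 Blocks and Rotations

Write each $x_j$ as $5L$ bits. We call the $20L$ bit positions *cells* and give the cells of $x_j$ the *color* $j$. Thus $f_j$ ignores the cells of color $j$. Pair the colors by $1^*=3$, $3^*=1$, $2^*=4$ and $4^*=2$.

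Partition the cells into $4L$ *blocks* of size five, with $L$ blocks of each *type* $j\in[4]$. A block $b$ of type $j$ has cells $(b,i)$ for $i\in\mathbb F_5$. The cell $(b,0)$ has color $j^*$ and the other four have color $j$. This uses exactly $4L+L$ cells of each color.

Let $R_j$ be the union of the blocks of type $j$, so $|R_j|=5L$. We write an assignment of bits to all cells as $y=(y_1,y_2,y_3,y_4)$, where $y_j\in\{0,1\}^{R_j}$, and we regard each $f_j$ as a function of $y$.

The additive group $\Gamma=\mathbb F_5^{4L}$ has one coordinate per block. It acts by rotating the blocks:
$$(cy)_{(b,i)}=y_{(b,\,i+c_b)}.$$
It also acts on each $y_j$ separately. The function $y\mapsto f_j(cy)$ ignores the set of cells $I_j(c)$ consisting of

- all cells except $(b,c_b)$ in every block $b$ of type $j$, and
- the cell $(b,c_b)$ in every block $b$ of type $j^*$.

In particular, $|I_j(c)|=5L$ and $I_j(c)\subseteq R_j\cup R_{j^*}$.

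For $i\ne j$, let $w_{ij}(c)$ count the blocks $b$ of type $i$ or $j$ with $c_b\ne0$, and put
$$d_{ij}(c)=\min\{w_{ij}(c),\,3L/2\}.$$
As in Section 2, let $T_c=\sum_y f_1(cy)f_2(cy)f_3(y)f_4(y)$. Since $T_0=T$, identity (2) holds for every subgroup $C\le\Gamma$.

### 4.2 A Single Rotated Sum

**Lemma 6.** *For every $c\in\Gamma$, the polynomial $T_c$ has cost $O(n^{4+\varepsilon}\,2^{-d_{13}(c)-d_{24}(c)})$. The implied constant does not depend on $c$.*

*Proof.* We first determine $I_1(c)\cap I_3(0)$. In a block $b$ of type 1, the set $I_3(0)$ contains only $(b,0)$, and this cell lies in $I_1(c)$ exactly when $c_b\ne0$. In a block of type 3, the set $I_1(c)$ contains only $(b,c_b)$, and this cell lies in $I_3(0)$ exactly when $c_b\ne0$. Hence
$$|I_1(c)\cap I_3(0)|=w_{13}(c)\le2L.$$
In the same way, $|I_2(c)\cap I_4(0)|=w_{24}(c)\le 2L$.

Abbreviate $d=d_{13}(c)$ and $d'=d_{24}(c)$. Choose $E\subseteq I_1(c)\cap I_3(0)$ of size $d$ and $E'\subseteq I_2(c)\cap I_4(0)$ of size $d'$. These sets are disjoint, because $E\subseteq R_1\cup R_3$ and $E'\subseteq R_2\cup R_4$.

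The product $f_1(cy)f_3(y)$ ignores $E$, and the product $f_2(cy)f_4(y)$ ignores $E'$. Letting $z$ range over the assignments to the cells outside $E\cup E'$, we obtain
$$T_c=\sum_z P(z)Q(z),\qquad P(z)=\sum_{y|_{E'}}f_1(cy)f_3(y),\qquad Q(z)=\sum_{y|_E}f_2(cy)f_4(y).$$
Here $y$ agrees with $z$ outside $E\cup E'$. The sum over $z$ has $n^42^{-d-d'}$ terms, so it remains to compute $P$ and $Q$. By symmetry, we treat only $P$.

The sets $I_1(c)$ and $I_3(0)$ have size $5L$ and share at most $2L$ cells. We can therefore choose
$$A\subseteq I_3(0)\setminus I_1(c),\qquad B\subseteq I_1(c)\setminus I_3(0),\qquad |A|=|B|=3L.$$
The sets $A,B,E,E'$ are pairwise disjoint. Fix all bits outside them. Then $f_1(cy)$ depends only on the bits in $A\cup E'$, and $f_3(y)$ depends only on the bits in $E'\cup B$. The corresponding entries of $P$ thus form the product of a $2^{3L}\times2^{d'}$ matrix and a $2^{d'}\times2^{3L}$ matrix.

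Since $d'\le3L/2$ and $\omega(1/2)=2$, this product has cost $O(2^{6L}n^\varepsilon)$. There are $2^{14L-d-d'}$ ways to fix the other bits, which gives the claim. ∎

### 4.3 All Rotated Sums at Once

**Lemma 7.** *Fix $\gamma>0$, and let $C\le\Gamma$ satisfy $|C|\le n^\gamma$. Suppose that $C$ has at most $M$ orbits on the pairs $(y_1,y_2)$ and at most $M$ orbits on the pairs $(y_3,y_4)$. Then $\sum_{c\in C}T_c$ has cost $O(M\,n^{\omega(\gamma+2/5)+\varepsilon})$.*

*Proof.* Define the $C$-invariant functions
$$U(y)=\sum_{c\in C}f_1(cy)f_2(cy),\qquad V(y)=\sum_{c\in C}f_3(cy)f_4(cy).$$
We have $\sum_{c\in C}T_c=\sum_yU(y)f_3(y)f_4(y)$. Substituting $cy$ for $y$ and averaging over $c\in C$ gives
$$\sum_{c\in C}T_c=\frac1{|C|}\sum_yU(y)V(y). \tag{3}$$

**Representatives.** Let $Z_{12}$ and $Z_{34}$ be sets of orbit representatives for the pairs $(y_1,y_2)$ and $(y_3,y_4)$, respectively. We tabulate the orbit sizes and, for each pair, an element of $C$ that sends it to its representative. This takes time $\widetilde O(n^2+M|C|)$, by repeatedly picking an unvisited pair and applying all of $C$ to it.

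**Computing $U$ and $V$.** Fix $(y_3,y_4)=z\in Z_{34}$. For $j\in\{1,2\}$, let $\sigma_c(y_j)\in\{0,1\}^L$ list the bits $y_{(b,c_b)}$ over the blocks $b$ of type $j$. By the description of $I_j(c)$, the value $f_j(cy)$ depends on $y_j$ only through $\sigma_c(y_j)$. So we can write
$$f_1(cy)=F_c(\sigma_c(y_1),y_2),\qquad f_2(cy)=F'_c(y_1,\sigma_c(y_2)),$$
where each entry of $F_c$ and $F'_c$ is an input entry that can be located in polylogarithmic time. It follows that
$$U(y_1,y_2,z)=\sum_{c\in C}\ \sum_{u,v\in\{0,1\}^L}\Big([\sigma_c(y_1)=u]\,F'_c(y_1,v)\Big)\Big([\sigma_c(y_2)=v]\,F_c(u,y_2)\Big).$$

The first factor depends only on $y_1$ and $(c,u,v)$. The second depends only on $(c,u,v)$ and $y_2$. This is a matrix product with outer dimensions $n$ and inner dimension
$$|C|\,2^{2L}\le n^{\gamma+2/5}.$$
Hence at most $M$ such products give $U(y_1,y_2,z)$ for all $y_1,y_2$ and all $z\in Z_{34}$.

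Symmetrically, at most $M$ products give $V(z',y_3,y_4)$ for all $z'\in Z_{12}$ and all $y_3,y_4$. Any other value $V(y)$ equals one of these. To find it, apply to $y$ the tabulated element that sends $(y_1,y_2)$ to its representative.

**The final sum.** Since $UV$ is invariant, (3) equals
$$\sum_{z\in Z_{34}}\frac{|Cz|}{|C|}\sum_{y_1,y_2}U(y_1,y_2,z)\,V(y_1,y_2,z).$$
This takes $O(Mn^2)$ further operations. The denominators are powers of 5. ∎

### 4.4 Choosing the Group

Lemma 6 asks for a subgroup whose nonzero elements have many nonzero coordinates, and Lemma 7 asks for one with few orbits. We find a subgroup with both properties by the standard averaging argument behind Wozencraft's ensemble of codes. Put
$$\beta=\tfrac45\log_2\tfrac53>0.58957,$$
so that $(3/5)^{4L}=n^{-\beta}$.

**Lemma 8.** *Let $r\ge0$ be an integer with $5^r\le n^{4/5}$. In time $\widetilde O(5^rn^2)$ we can find a subgroup $C\le\Gamma$ of order $5^r$ such that*

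1. $\sum_{c\in C\setminus\{0\}}2^{-d_{13}(c)-d_{24}(c)}\le12\,|C|\,n^{-\beta}$, *and*
2. *$C$ has at most $4n^2/|C|$ orbits on the pairs $(y_1,y_2)$, and likewise on the pairs $(y_3,y_4)$.*

*Proof.* Consider the functions
$$\psi_0(c)=2^{-d_{13}(c)-d_{24}(c)},\qquad\psi_1(c)=16^{-w_{12}(c)},\qquad\psi_2(c)=16^{-w_{34}(c)},$$
and let $\mu_i$ be the mean of $\psi_i$ over $\Gamma$.

**The means.** The coordinates of a uniform $c\in\Gamma$ are independent, and each is zero with probability $1/5$. Therefore
$$\mathbb E\,2^{-d_{13}(c)}\le\mathbb E\,2^{-w_{13}(c)}+2^{-3L/2}=(3/5)^{2L}+2^{-3L/2}\le2\,(3/5)^{2L},$$
where the last step uses $2^{-3/2}<9/25$. The variables $d_{13}$ and $d_{24}$ are independent and identically distributed, so $\mu_0\le4n^{-\beta}$. Moreover,
$$\mu_1=\mu_2=\left(\tfrac15+\tfrac45\cdot\tfrac1{16}\right)^{2L}=4^{-2L}=n^{-4/5}.$$

**The choice of $C$.** Identify $\Gamma$ with the additive group of the field with $5^{4L}$ elements, and fix an $r$-dimensional $\mathbb F_5$-subspace $\Lambda$. For a uniformly random nonzero field element $a$, each nonzero $c$ lies in $a\Lambda$ with probability
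$$\frac{5^r-1}{|\Gamma|-1}\le\frac{5^r}{|\Gamma|}.$$
Hence the expectation of
$$\sum_{c\in a\Lambda\setminus\{0\}}\ \sum_{i=0}^2\frac{\psi_i(c)}{\mu_i}$$
is at most $3\cdot5^r$. So for some $a$, the subgroup $C=a\Lambda$ satisfies
$$\sum_{c\in C\setminus\{0\}}\psi_i(c)\le3|C|\mu_i\qquad(i=0,1,2).$$
There are fewer than $5^{4L}\le n^2$ candidates for $a$, and we try them all. The inequality for $i=0$ gives part 1.

**The orbits.** Since 5 is prime, a nontrivial rotation of five bits fixes only the two constant strings among all 32. Thus $c$ fixes exactly $n^2\psi_1(c)$ pairs $(y_1,y_2)$. By Burnside's lemma, the number of orbits is
$$\frac{n^2}{|C|}\Big(1+\sum_{c\in C\setminus\{0\}}\psi_1(c)\Big)\le\frac{n^2}{|C|}\big(1+3|C|n^{-4/5}\big)\le\frac{4n^2}{|C|}.$$
The same argument with $\psi_2$ handles the pairs $(y_3,y_4)$. ∎

### 4.5 The 3-Wise Matrix Product

*Proof (of Theorem 4).* Let $\gamma=0.3314$. Choose $r$ with $n^\gamma/5<5^r\le n^\gamma$, and take $C$ from Lemma 8. We evaluate $T$ by identity (2).

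By Lemma 6 and part 1 of Lemma 8, the terms $T_c$ with $c\ne0$ have total cost $O(n^{4+\gamma-\beta+\varepsilon})$. Here
$$4+\gamma-\beta<3.74184.$$

By Lemma 7 and part 2 of Lemma 8, the sum over all of $C$ has cost $O(n^{2-\gamma+\omega(\gamma+2/5)+\varepsilon})$. Since $\gamma+2/5=0.7314\ge1/2$, Fact 5 gives
$$2-\gamma+\omega(\gamma+\tfrac25)\le\frac{17}5+\frac1{4\cdot0.7314}<3.74182.$$

Taking $\varepsilon=10^{-5}$, we conclude that $T$ has cost $O(n^{3.7419})$. Finally,
$$\frac{\partial T}{\partial f_4(x_1,x_2,x_3)}=\sum_{x_4}f_1(x)f_2(x)f_3(x).$$
Up to the order of the indices, these derivatives are the entries of $\mathrm{MP}_3(f_1,f_2,f_3)$. The Baur–Strassen theorem computes all of them at the same asymptotic cost. ∎

### 4.6 (Exact Weight) Colored Subgraph Isomorphism

As in [7], we insert the matrix product into the dynamic program over a tree decomposition. The following notion lets us treat Theorems 1–3 together.

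**Definition 9.** A bag is *$m$-split* if it contains four pairwise disjoint sets of $m$ vertices such that none of its adhesion sets meets all four. In particular, every bag is 0-split.

**Lemma 10.** *Suppose we are given a tree decomposition of $H$ of constant width with $\mathrm{poly}(k)$ nodes, together with sets showing that each bag $X$ is $m_X$-split. Let*
$$e=\max_X\,\big(|X|-0.2581\,m_X\big).$$
*Then Colored Subgraph Isomorphism can be solved in time $\widetilde O(n^e\,\mathrm{poly}(k))$, and its exact weight variant in time $\widetilde O(n^eW\,\mathrm{poly}(k))$.*

*Proof.* Pad each color class with dummy vertices so that it can be identified with $[n]$. Let the table $a_v$ indicate the non-dummy vertices of $V_v$, and let $a_{uv}$ be the adjacency table between $V_u$ and $V_v$. The number of solutions is
$$Z=\sum_{\varphi:V(H)\to[n]}\ \prod_{v\in V(H)}a_v(\varphi(v))\prod_{uv\in E(H)}a_{uv}(\varphi(u),\varphi(v)).$$

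**The dynamic program.** Root the decomposition, and assign each factor of $Z$ to one bag containing its variables. Consider a bag $X$, and let $S$ be its intersection with its parent, with $S=\emptyset$ at the root. We compute a table indexed by the assignments to $S$. To do so, multiply the factors assigned to $X$ with the tables of its children, and sum over the assignments to $X\setminus S$. The variables in $X\setminus S$ occur in no bag outside the subtree of $X$. By distributivity, the root therefore returns $Z$.

**One bag.** Let $m=m_X$. If $m=0$, we evaluate the sum directly. Otherwise let $Q_1,\dots,Q_4$ be the four given sets, numbered so that $Q_4\cap S=\emptyset$.

Every factor to be multiplied avoids some $Q_j$. For the tables of the children this is Definition 9, and the other factors have at most two variables. Assign each factor to one such $j$, and let $f_j$ be the product of the factors assigned to $j$. The four tables $f_j$ can be built with $n^{|X|-m}\mathrm{poly}(k)$ operations.

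Fix the $|X|-4m$ variables outside the sets $Q_j$, and regard each $Q_j$ as a single variable with $n^m$ values. Summing $f_1f_2f_3$ over $Q_4$ is then a 3-wise matrix product. By Theorem 4, all these products together take
$$O\big(n^{|X|-4m}\,n^{3.7419m}\big)=O\big(n^{|X|-0.2581m}\big)$$
operations. We multiply the result by $f_4$ and sum out the remaining variables outside $S$, using $O(n^{|X|-m})$ further operations.

**Arithmetic.** Let $D$ be the integer whose inverse the programs of Theorem 4 use, and fix a prime $p\nmid D$. We compute modulo the least power $q$ of $p$ with $q>n^k$. This determines $Z$, and each operation takes time $\mathrm{poly}(k,\log n)$.

**Weights.** Let $s=|V(H)|$ for node weights and $s=|E(H)|$ for edge weights. Replace the table entry 1 of each host node or edge of weight $w$ by $\xi^{w+W}$, and compute in the ring
$$(\mathbb Z/q\mathbb Z)[\xi]\,/\,(\xi^{2sW+1}).$$
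The coefficient of $\xi^{sW}$ in $Z$ counts the solutions of weight zero. With Kronecker substitution and fast integer multiplication, each ring operation takes time $\widetilde O(W\,\mathrm{poly}(k))$. ∎

*Proof (of Theorems 1 and 2).* Take a tree decomposition of width at most 3, and merge adjacent bags whenever one contains the other. All adhesion sets now have size at most 3, so every bag of size 4 is 1-split. Lemma 10 applies with $e\le3.7419$. Color-coding transfers the result to the uncolored problems, and rounding the exponent up absorbs the logarithmic factors in $n$. ∎

*Proof (of Theorem 3).* For part 1, a decomposition of the stated form has at most $k$ nodes, so exhaustive search finds one in time depending only on $k$. A bag of size $t+1$ has at most four adhesion sets, and each of them omits a vertex of the bag. Pick one omitted vertex for each, and extend the chosen vertices to a set of four. This shows that the bag is 1-split. All other bags have size at most $t$, so $e\le t+0.7419$.

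For part 2, use a star. Its center bag consists of the $t+1$ central vertices, and its leaf bags are the closed neighborhoods of the other vertices. All adhesion sets have size at most 3. Hence the center is $\lfloor(t+1)/4\rfloor$-split, and every leaf of size 4 is 1-split.

In both cases, Lemma 10 and color-coding give the claim. ∎

## 5 Consequences for Hyperclique and Max-3-SAT

The standard grouping reductions [12, 13, 18] carry Theorem 4 over to the problems on which the lower bound of [7] was based. The corresponding bounds in [16] are $O(n^{3.8403})$ for $K=4$ and $O(2^{0.9601N})$ for Max-3-SAT.

**Corollary 11.**

1. *For fixed $K\ge4$, the $K$-hypercliques of a 3-uniform hypergraph on $n$ vertices can be counted in time $O(n^{K-0.258\lfloor K/4\rfloor})$.*
2. *Max-3-SAT on $N$ variables can be solved in time $O^*(2^{0.9355N})$.*

*Proof.* For part 1, let $m=\lfloor K/4\rfloor$. We count ordered hypercliques. Enumerate the first $K-4m$ vertices, and divide the remaining positions into four groups of size $m$. Each triple of positions avoids some group $j$. Multiply its hyperedge indicator into $f_j$, for one such $j$. This gives $n^{K-4m}$ instances of (1), with $n^m$ in place of $n$.

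For part 2, divide the variables into four groups of size at most $\lceil N/4\rceil$. Assign each clause to one group $j$ that it avoids. Let $f_j(x)=\xi^{s_j(x)}$, where $s_j(x)$ counts the clauses assigned to $j$ that $x$ satisfies. The optimum is the degree of $T$ in $\xi$, and $3.7419/4<0.9355$.

In both cases the arithmetic is carried out as in Lemma 10. ∎

## 6 Open Problems

1. What is the optimal exponent for treewidth 3? The natural target is 3, and we do not know how to reach it even if $\omega=2$.
2. Our algorithm computes about $n^{3.669}$ orbit sums but spends about $n^{3.742}$ operations on them. The matrices in Lemma 7 have only an $n^{-1/5}$ fraction of nonzero entries. Can this sparsity be exploited?
3. Is there one $\delta>0$ such that, for all $t\ge3$, every pattern of treewidth $t$ can be detected in time $O(n^{t+1-\delta})$? Theorem 3 gives this only for restricted families. A negative answer would restore the asymptotic form of the lower bound in [7].
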